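\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[]{Positive-definite Functions, Wasserstein Distance and the Greedy Algorithm: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Greedy sequence, Wasserstein distance, Bernoulli polynomial, Green function.}
\subjclass[2020]{11K38, 35J08, 42A82, 49Q22.}

\begin{abstract} Let $f:\mathbb{T} \rightarrow \mathbb{R}$ be even with $\widehat{f}(k) \geq c|k|^{-2}$ and let $x_n$ minimize $\sum_{k<n} f(x-x_k)$. Brown and Steinerberger proved that
$$ W_2\left( \frac{1}{n} \sum_{k=1}^{n}{\delta_{x_k}}, dx\right) \lesssim \frac{1}{\sqrt{n}},$$
and that the Green's function of a compact manifold of dimension $d \geq 3$ leads to the optimal rate $n^{-1/d}$. We give short proofs of both results, and of the case $d=2$, which use nothing about $W_2$ beyond its definition. On the circle, the three terms of the polynomial $x^2-|x|+1/6$ are the three terms of a variance. On a manifold, a single test function bounds the cost of a transport plan by a multiple of its own square root, up to a small error.
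\end{abstract}

\maketitle

\section{A Greedy Construction}
\subsection{Introduction.} This paper is about a simple rule for placing points on the circle $\mathbb{T} = \mathbb{R}/\mathbb{Z}$. Take a continuous, even function $f:\mathbb{T} \rightarrow \mathbb{R}$ of mean value 0 whose Fourier coefficients obey $\widehat{f}(k) \geq c|k|^{-2}$ for $k \neq 0$. The model case is the periodic Bernoulli polynomial
$$ B(x) = x^2 - |x| + \frac16 = \sum_{k \neq 0} \frac{e^{2\pi i k x}}{2\pi^2 k^2}, \qquad |x| \leq 1.$$
Given any $m \geq 1$ initial points $x_1, \dots, x_m$, repetitions allowed, choose
$$ x_n \in \arg\min_{x \in \mathbb{T}} \sum_{k=1}^{n-1}{f(x-x_k)} \qquad \mbox{for}~n > m,$$
breaking ties arbitrarily. We call this a \textit{greedy sequence} for $f$, and use the same term when $f(x-y)$ is replaced by a kernel $K(x,y)$ on a manifold.

Brown \& Steinerberger \cite{bs} estimated how quickly such sequences equidistribute in the Wasserstein distance. Their argument has two halves: greedy points have small energy, and points of small energy are cheap to transport. The first half takes a few lines and we keep it. The second half is imported from other papers, and it is this half that we simplify.

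\subsection{Known results.} The use of greedy sequences to obtain small discrepancy was proposed by Steinerberger \cite{stein}, and the energy bound appears in work of Pausinger \cite{pausinger}. On the circle, \cite{bs} passes from energy to transport by an inequality of Peyre \cite{peyre} between $W_2$ and the Sobolev norm $\dot H^{-1}$. Peyre derives it from the Benamou-Brenier formula; Ledoux \cite{ledoux} uses duality and the Hamilton-Jacobi equation. Graham \cite{graham} showed that on the circle the two quantities are equal. His proof compares the distribution function with its pseudo-inverse by smooth approximation and a change of variables, after which Parseval's identity leads to the energy.

On manifolds, \cite{bs} quotes two results of Steinerberger \cite{stein3}: a bound on $W_2$ by the Green energy and a lower bound on that energy. They are proved by heat regularization (see also Garc\'ia-Zelada \cite{garcia}), using the triangle inequality for $W_2$, Peyre's inequality, Gaussian bounds for the heat kernel and pointwise bounds for the Green's function. Borda \cite{borda} developed this into a general smoothing inequality.

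More is known for special kernels. Denkta\c{s} \cite{denktas} recently obtained the optimal rate $\sqrt{\log n}/n$ for $B$ and for classes of kernels with convexity properties, by a longer multiscale argument which does not cover general $f$. For separation and energy of greedy Green points, see Bilyk, Kryvonos, Matzke \& Saff \cite{bkms}.

\section{Results}
\subsection{Wasserstein distance.} Let $dx$ be the uniform probability measure and $\dist$ the geodesic distance, on the circle or on a manifold. We write
$$ \mu_n = \frac1n \sum_{k=1}^n \delta_{x_k} \qquad \mbox{and} \qquad W_2(\mu_n, dx)^2 = \inf_{\gamma} \int \dist(x,y)^2 \, d\gamma(x,y),$$
where $\gamma$ runs over the couplings of $\mu_n$ and $dx$. In each setting we write down a coupling and estimate its cost.

\subsection{Main Result.} The following is \cite[Theorem 1]{bs} with an explicit constant.

\begin{theorem} Let $f:\mathbb{T} \rightarrow \mathbb{R}$ be continuous and even, with mean value 0 and $\widehat{f}(k) \geq c|k|^{-2}$ for some $c>0$ and all $k \neq 0$. Every greedy sequence for $f$ with $m$ initial points satisfies
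$$ W_2(\mu_n, dx) \leq \frac{1}{2\pi} \sqrt{\frac{m f(0)}{c\, n}} \qquad \mbox{for all}~n \geq 1.$$
\end{theorem}

Equality holds for $f=B$, $c = 1/(2\pi^2)$ and $m=n=1$. The mean value is only a normalization, since adding a constant to $f$ does not change the sequence. Continuity is implicit in \cite{bs}, where $f$ is identified pointwise with a Fourier series having nonnegative coefficients. The proof consists of sorting the points and expanding a variance; no Sobolev norm or discrepancy function appears.

\subsection{Higher dimensions.} Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d \geq 2$ and rescaled to have volume 1. Let $\phi_0 = 1, \phi_1, \phi_2, \dots$ be a real orthonormal basis of $L^2(M)$ with $-\Delta \phi_j = \lambda_j \phi_j$. The heat kernel and the Green's function are
$$ p_s(x,y) = \sum_{j \geq 0} e^{-\lambda_j s}\phi_j(x)\phi_j(y) \qquad \mbox{and} \qquad G(x,y) = \int_0^{\infty} \left(p_s(x,y) - 1\right) ds.$$
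The next statement is the Green's function theorem of \cite[Theorem 3]{bs}.

\begin{theorem} Every greedy sequence for $G$ with $m$ initial points satisfies, for $n \geq 2$,
$$ W_2(\mu_n, dx) \lesssim_M \sqrt{m} \cdot \begin{cases} n^{-1/2}\sqrt{\log n} \qquad &\mbox{if}~d=2, \\ n^{-1/d} &\mbox{if}~d \geq 3. \end{cases}$$
\end{theorem}

The idea is as follows. Dual to a transport plan of cost $R^2$ is a test function $\psi$ that $\mu_n$ integrates badly, with an error of about $R^2$ or more. The gradient of $\psi$ is controlled by the displacement, so $\|\nabla \psi\|_{L^2} \leq 2R$. If the points have energy $E$, the Cauchy-Schwarz inequality then gives $R^2 \leq 2R\sqrt{E}$, up to a smoothing error, and we solve for $R$. This replaces Peyre's inequality and the triangle inequality. We also need no Gaussian bounds, no pointwise bounds on $G$ and no lower bound on the energy.

What we do quote are textbook facts \cite[Chapter VI]{chavel}: $p_s(\cdot,y)$ is a smooth probability density which solves the heat equation and tends to $\delta_y$ as $s \rightarrow 0$, and
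\begin{equation} \label{diag}
p_s(x,x) \lesssim_M s^{-d/2} \qquad \mbox{for}~0 < s \leq 1.
\end{equation}

\subsection{Two Remarks.} The first concerns other kernels. Theorem 3 of \cite{bs} is stated for all
\begin{equation} \label{kernel}
K(x,y) = \sum_{j \geq 1} a_j \frac{\phi_j(x)\phi_j(y)}{\lambda_j}, \qquad 0 < c_1 < a_j < c_2,
\end{equation}
where we read the series, like that of $G$, in the sense of distributions. The proof there treats $K=G$ and asserts that this suffices. However, the general statement is false.

\begin{proposition} On $\mathbb{T}^4$ there is a kernel of the form \eqref{kernel}, bounded below and smooth off the diagonal, for which every sequence of distinct points on the circle $\mathbb{T} \times \{0\}^3$ is greedy. For these sequences $W_2(\mu_n, dx)$ does not tend to 0.
\end{proposition}

Some further hypothesis is therefore needed. Our proof covers every kernel \eqref{kernel} whose heat regularization satisfies $K_t \leq K + Ct$, as that of $G$ does; see the end of \S 3.3.

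The second remark concerns credit. The inequalities in Lemmas 2 and 3 below are known, from \cite{graham} and, up to constants, from \cite{stein3, borda}; our contribution is the way they are proved. The shifted monotone coupling on the circle is standard (see \cite[Proposition 1]{bonet}), and the variance identity is equivalent to a classical formula for Watson's statistic \cite{watson}. The inequality $G_t \leq G + t$ is taken from \cite{garcia, stein3}. The function $\psi$ is the entropic version \cite[Chapter 5]{pc} of the semi-discrete Kantorovich potential \cite{aha}, and the relation between its gradient and the displacement is familiar from \cite{mccann}.

\section{Proofs}
\subsection{The greedy step.} Both theorems use the algorithm only through the following form of the energy bound in \cite{pausinger, bs}.

\begin{lemma} Let $(x_k)$ be greedy, with $m$ initial points, for a kernel $K$ such that $\int K(x,y)dx = 0$ for all $y$. Let $H$ be a symmetric kernel with $H \leq D$ and $H \leq K + t$, where $D, t \geq 0$ are constants. Then
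$$ \frac{1}{n^2}\sum_{k,\ell=1}^n H(x_k, x_\ell) \leq \frac{mD}{n} + t.$$
\end{lemma}
\begin{proof} A minimum is at most a mean, so $\sum_{k<\ell} K(x_\ell, x_k) \leq 0$ for $\ell > m$. Adding such a point $x_\ell$ thus increases the double sum by at most $D + 2(\ell-1)t$. The pairs of initial points contribute at most $mD$ per point. The total is at most $mnD + n^2 t$.
\end{proof}

\subsection{Proof of Theorem 1}
\begin{lemma} Any points $x_1, \dots, x_n \in \mathbb{T}$ satisfy
$$ W_2(\mu_n, dx)^2 \leq \frac{1}{2n^2} \sum_{k,\ell=1}^n B(x_k - x_\ell).$$
\end{lemma}
\begin{proof} Relabel the points so that $0 \leq x_1 \leq \dots \leq x_n < 1$. Let $S,T$ be independent and uniform on $(0,1)$, so that $X = x_{\lceil nS \rceil}$ and $Y = x_{\lceil nT \rceil}$ are independent with law $\mu_n$. For any constant $a$, the point $S+a$ is uniform modulo 1 and lies within distance $|X-S-a|$ of $X$. Taking $a = \mathbb{E}(X-S)$ gives $W_2(\mu_n,dx)^2 \leq \Var(X-S)$. Since the points are sorted,
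$$ \mathbb{E}|X-Y| = \mathbb{E}\left[(X-Y)\operatorname{sgn}(S-T)\right] = 2\,\mathbb{E}\left[X(2S-1)\right] = 4\Cov(X,S).$$
Also $\mathbb{E}(X-Y)^2 = 2\Var X$ and $1/6 = 2 \Var S$. Therefore
\[ \mathbb{E}\, B(X-Y) = 2\Var X - 4\Cov(X,S) + 2\Var S = 2\Var(X-S). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem 1] The continuous function $h = f - 2\pi^2 c B$ has nonnegative Fourier coefficients. Hence $\sum_{k,\ell} h(x_k - x_\ell) \geq 0$: this holds for each exponential $e^{2\pi i jx}$, thus for the Fej\'er means of $h$, and thus for their limit. Lemma 2, followed by Lemma 1 with $H = K = f(x-y)$, $D = \max f = f(0)$ and $t=0$, gives
\[ 4\pi^2 c\, W_2(\mu_n,dx)^2 \leq \frac{2\pi^2 c}{n^2} \sum_{k,\ell=1}^n B(x_k - x_\ell) \leq \frac{1}{n^2}\sum_{k,\ell=1}^n f(x_k - x_\ell) \leq \frac{m f(0)}{n}. \qedhere \]
\end{proof}

\subsection{Proof of Theorem 2} Since $G$ is infinite on the diagonal, we work with
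$$ G_t(x,y) = \int_t^{\infty} \left(p_s(x,y) - 1\right) ds = \sum_{j \geq 1} e^{-\lambda_j t}\frac{\phi_j(x)\phi_j(y)}{\lambda_j}, \qquad t > 0.$$
The price of this smoothing is governed by the estimate
\begin{equation} \label{moment}
\int_M \dist(x,y)^2 p_s(x,y)\, dx \leq As,
\end{equation}
where $A$ depends only on $M$. To see it, recall that $\dist^2$ is smooth near the diagonal, so there is a smooth $\rho \geq \dist^2$ on $M \times M$ vanishing on the diagonal. The integral $\int \rho\, p_s\, dx$ tends to 0 as $s \rightarrow 0$, and its derivative in $s$ is $\int (\Delta_x \rho)\, p_s\, dx \leq \max|\Delta_x \rho| =: A$.

\begin{lemma} For any points $x_1, \dots, x_n \in M$ and any $t>0$,
$$ W_2(\mu_n, dx)^2 \leq At + 4E, \qquad \mbox{where} \qquad E = \frac{1}{n^2}\sum_{k,\ell=1}^n G_t(x_k,x_\ell).$$
\end{lemma}
\begin{proof} \textit{The plan.} Fix $\varepsilon > 0$ and write $q_k(x) = \dist(x,x_k)^2$. For $w \in \mathbb{R}^n$, with average $\overline{w}$, put
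$$ \psi = -\varepsilon \log \sum_{k=1}^n e^{(w_k - q_k)/\varepsilon} \qquad \mbox{and} \qquad \theta_k = e^{(\psi + w_k - q_k)/\varepsilon}.$$
The functions $\theta_k$ are positive and add up to 1. In particular $\theta_k \leq 1$, that is,
\begin{equation} \label{below}
w_k + \psi \leq q_k.
\end{equation}
The smooth function $w \mapsto \overline{w} + \int \psi\, dx$ does not change when a constant is added to all $w_k$, and by \eqref{below} it is at most $\diam(M)^2 - (\max_k w_k - \overline{w})$. So it has a maximum, and we fix a maximizer for which $\int \psi\, dx = 0$. Since $\partial \psi/\partial w_k = -\theta_k$, we have $\int \theta_k\, dx = 1/n$ there. Sending the mass $\theta_k\, dx$ to $x_k$ is thus a coupling, and
$$ W_2(\mu_n,dx)^2 \leq R^2 := \sum_{k=1}^n \int_M \theta_k q_k\, dx \leq \overline{w} + \varepsilon \log n.$$
The last step uses $q_k = \psi + w_k - \varepsilon\log\theta_k$ and $-\sum_k \theta_k \log \theta_k \leq \log n$.

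\textit{The cost.} The function $\psi$ is Lipschitz. Almost everywhere, $\nabla \psi = \sum_k \theta_k \nabla q_k$ and $|\nabla q_k|^2 \leq 4q_k$, so by convexity
$$ \sum_{j \geq 1} \lambda_j \langle \psi, \phi_j \rangle^2 = \int_M |\nabla \psi|^2 dx \leq 4R^2.$$
With $b_j = \int \phi_j\, d\mu_n$, we also have $E = \sum_{j \geq 1} e^{-\lambda_j t}\, b_j^2/\lambda_j$. Now integrate \eqref{below} against $p_{t/2}(x,x_k)\,dx$ and average over $k$. By \eqref{moment} and the Cauchy-Schwarz inequality,
$$ \overline{w} \leq \frac{At}{2} - \sum_{j \geq 1} \langle \psi, \phi_j \rangle\, e^{-\lambda_j t/2}\, b_j \leq \frac{At}{2} + 2R\sqrt{E} \leq \frac{At}{2} + \frac{R^2}{2} + 2E.$$
Hence $R^2 \leq At + 4E + 2\varepsilon \log n$, and we let $\varepsilon \rightarrow 0$.
\end{proof}

\begin{proof}[Proof of Theorem 2] Since $p_s \geq 0$, we have $G_t \leq G + t$. For $t \leq 1$, the Cauchy-Schwarz inequality and \eqref{diag} give
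$$ G_t(x,y) \leq D_t := \max_{z \in M} G_t(z,z) \lesssim_M 1 + \int_t^1 s^{-d/2}\, ds.$$
Lemma 3 and Lemma 1, with $H = G_t$, show that
$$ W_2(\mu_n, dx)^2 \leq (A+4)\,t + \frac{4mD_t}{n}.$$
Choose $t = n^{-2/d}$. Then $D_t \lesssim_M \log n$ if $d=2$ and $D_t \lesssim_M n^{1-2/d}$ if $d \geq 3$.
\end{proof}

For a kernel \eqref{kernel}, define $K_t$ by inserting the factors $e^{-\lambda_j t}$ into the series. Then $K_t \leq c_2 D_t$ and $c_1 E \leq n^{-2}\sum_{k,\ell} K_t(x_k,x_\ell)$. If $K_t \leq K + Ct$ pointwise for $0 < t \leq 1$, then Lemma 1 applies to $H = K_t$, and greedy sequences for $K$ obey the same rates, with constants depending also on $c_1, c_2$ and $C$.

\subsection{Proof of the Proposition} This example is not needed for the two theorems.
\begin{proof} We cut a thin groove into the Green's function $G(x,y) = g(x-y)$ of $\mathbb{T}^4$. The function $g$ is even, bounded below and smooth away from 0, and $|\nabla^i g(x)| \lesssim |x|^{-2-i}$ for $i = 0,1,2$. Fix $C$ with $g + C > 0$ and a smooth, even $\beta:\mathbb{R}^3 \rightarrow [0,1]$, supported in the unit ball, with $\beta(0)=1$. For small $\varepsilon > 0$ and $x = (s,z) \in [-\frac12,\frac12] \times [-\frac12,\frac12]^3$, set
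$$ r(s) = \varepsilon \sin^2(\pi s), \qquad \eta(s,z) = \beta\left(\frac{z}{r(s)}\right), \qquad u = (g+C)\eta,$$
with $\eta(0,z)=0$. The function $u$ is even, smooth away from 0 and supported in the cusp $|z| \leq r(s)$, where $|\nabla^i u| \lesssim s^{-2} r(s)^{-i}$ uniformly in $\varepsilon$. Consequently
$$ \int_{\mathbb{T}^4} |\nabla^i u|\, dx \lesssim \int_{-1/2}^{1/2} \frac{r(s)^{3-i}}{s^2}\, ds \lesssim \varepsilon \qquad \mbox{for}~i=0,1,2.$$
Almost every line parallel to an axis misses the origin, so these derivatives are also weak derivatives. For small $\varepsilon$ we get $4\pi^2|\xi|^2|\widehat{u}(\xi)| \leq \|\Delta u\|_{L^1} < 1/2$ for all $\xi \in \mathbb{Z}^4$. Put
$$ \kappa = g - u + \widehat{u}(0) = (g+C)(1-\eta) - C + \widehat{u}(0),$$
with $\kappa(0) = +\infty$ as for $g$. By the first formula, $K(x,y) = \kappa(x-y)$ has the form \eqref{kernel} with $1/2 < a_j < 3/2$. By the second, $\kappa$ attains its global minimum at every point $(s,0)$ with $s \neq 0$. If $x_1, \dots, x_{n-1}$ lie on the circle $z=0$, then any other point of that circle minimizes all terms of $\sum_{k<n} K(x,x_k)$ at once.
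\end{proof}

If the value $-\infty$ is admitted, there is an example on $\mathbb{T}^d$ for every $d \geq 2$. Take $v = (\sqrt{2},0,\dots,0)$ and $\kappa(x) = g(x) - g(x-v)/4 - g(x+v)/4$. Then $1/2 \leq a_j \leq 3/2$, and $x_n = nv$ is greedy because $\kappa(v) = -\infty$ while $\kappa(kv)$ is finite for $k \geq 2$.

\end{document}
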